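# A law of the iterated logarithm for stabilizing functionals, with applications to minimal spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the law of the iterated logarithm for the length of the Euclidean minimal spanning tree on $n$ independent uniform points, in every dimension, with the constant of the Kesten–Lee central limit theorem. The method applies to general functionals of an i.i.d. field observed in growing cubes. If the effect of resampling one site has a square integrable 2-variation as a function of the cube, then a maximal inequality and the almost sure invariance principle hold. No rate of stabilization is required. Applications are given to the Poisson minimal spanning tree, to persistent Betti numbers at all radii, and to the free energy of the random field Ising model at all temperatures.

## 1. Introduction

Let $X_1,X_2,\dots$ be independent and uniform on $[0,1)^d$, $d\ge2$, and let $\alpha>0$. For a finite set $\xi\subset\mathbb R^d$, let $\ell(\xi)$ be the minimum of $\sum_e|e|^\alpha$ over the spanning trees of $\xi$, with $\ell(\emptyset)=0$. We study the almost sure fluctuations of $\ell_n:=\ell(\{X_1,\dots,X_n\})$. Throughout, $L:=\max(1,\log)$ and $b(v):=\sqrt{vL(L(v))}$.

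**Definition 1.1.** Random variables $Y_v$ satisfy the *law of the iterated logarithm* (LIL) *with constant* $\sigma$ if, almost surely,
$$\limsup_{v\to\infty}\frac{Y_v}{\sqrt2\,b(v)}=\sigma,\qquad \liminf_{v\to\infty}\frac{Y_v}{\sqrt2\,b(v)}=-\sigma .$$

The law of large numbers for $\ell_n$ is due to Steele [19]. The fluctuations in distribution are given by the following theorem (see also Alexander [1] for the plane).

**Theorem 1.1 (Kesten and Lee [11]).** *There is $\tau=\tau(\alpha,d)>0$ such that $n^{\alpha/d-1/2}(\ell_n-\mathbb E\ell_n)$ converges in distribution to $N(0,\tau^2)$.*

Penrose [17] and Penrose and Yukich [18] turned the martingale proof of this theorem into a general principle. A central limit theorem holds as soon as the effect of a local change in the data has enough moments and *stabilizes*, that is, converges as the observation window grows. The speed of this convergence plays no role.

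It is natural to ask for the corresponding LIL. The results known to us need quantitative stabilization. Baryshnikov, Eichelsbacher, Schreiber and Yukich [2] treat exponentially stabilizing functionals. Krebs [12] works under tail assumptions on a radius of stabilization, and covers nearest neighbour graphs, the Euler characteristic and subcritical persistent Betti numbers. The minimal spanning tree is of a different nature, because it involves continuum percolation at all radii, including the critical one. For instance, the rates of normal approximation of Chatterjee and Sen [4] are only logarithmic when $d\ge3$. To our knowledge, the LIL accompanying Theorem 1.1 was open in every dimension $d\geq 2$.

We prove that $n^{\alpha/d}(\ell_n-\mathbb E\ell_n)$ satisfies the LIL with constant $\tau$. For general functionals in growing cubes, we show that stabilization alone does not imply the LIL, and we give a necessary and sufficient condition for the almost sure invariance principle. This condition holds under a qualitative assumption of bounded variation, which in the examples comes from monotonicity.

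Our scheme is that of Cuny [5]. For stationary martingale differences, he bounded $\sup_n|S_n|/b(n)$ in $L^p$, $p<2$, by the $L^2$ norm of one difference. His proof combines a truncation, an exponential inequality and the maximal ergodic theorem. This bound then carries the LIL from a simple class of processes to its closure.

In our setting the martingale decomposition changes with the window, so neither stationarity nor Doob's inequality is available. Two observations replace them. First, Cuny's argument only needs the differences to be *dominated* by a stationary field. It can therefore be applied to the Doob martingale of the maximum itself, as Yurinskii [21] did for norms. Second, the mean of that maximum can be bounded by a bisection that uses only the Efron–Stein inequality.

The results are stated in Section 2 and the applications in Section 3. Section 4 contains the maximal inequalities. The limit theorems are proved in Section 5 for growing cubes and in Section 6 for $\ell_n$. A geometric lemma is left to the Appendix.

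## 2. Main results

Let $d\ge1$. Let $\omega=(\omega_x)_{x\in\mathbb Z^d}$ be i.i.d. with values in a standard Borel space, and let $\omega'$ be an independent copy. The shift $\theta_y$ sends $(\omega_x,\omega'_x)_x$ to $(\omega_{x+y},\omega'_{x+y})_x$. Let $\omega^x$ be $\omega$ with $\omega_x$ replaced by $\omega'_x$, and write
$$\nabla_xF:=F(\omega)-F(\omega^x),\qquad \bar F:=F-\mathbb EF .$$
For $F\in L^2$ depending on finitely many coordinates, the Efron–Stein inequality [6] reads
$$\operatorname{Var}F\le\tfrac12\sum_x\mathbb E(\nabla_xF)^2. \tag{1}$$

A *cube* is a set $a+[0,s)^d$, or the empty set. Unless otherwise stated, $a$, $s$ and the parameter $t$ below are rational, so that all suprema are countable. Put
$$B_t:=[-t,t)^d,\qquad D_n:=[0,n)^d,\qquad I_x:=x+[0,1)^d .$$
For a cube $B$, let $|B|$ be its volume and $\Lambda(B):=\{x\in\mathbb Z^d: I_x\cap B\neq\emptyset\}$. Constants $C_d$ depend only on $d$ and may change from line to line.

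**Definition 2.1.** A *functional* is a family $H(B)\in L^2$, indexed by cubes, such that $H(B)$ is a function of $(\omega_x)_{x\in\Lambda(B)}$, $H(\emptyset)=0$, and $H(B+y)=H(B)\circ\theta_y$ for $y\in\mathbb Z^d$.

To a functional we associate
$$U:=\sup_B|\nabla_0H(B)|,\qquad U_r:=\sup_{B,B'\supset B_r}|\nabla_0H(B)-\nabla_0H(B')|,$$
$$V:=\sup\Big(\sum_{i=1}^l|\nabla_0H(A_i)-\nabla_0H(A_{i-1})|^2\Big)^{1/2}.$$
The last supremum is over all finite chains of cubes $\emptyset=A_0\subset A_1\subset\dots\subset A_l$.

**Definition 2.2.** We say that $H$ is *stabilizing* if $U\in L^2$ and $U_r\to0$ a.s. We say that $H$ has *finite 2-variation* if $V\in L^2$.

If $H$ is stabilizing, then $\|U_r\|_2\to0$, since $U_r\le2U$.

**Lemma 2.1.** *A functional with finite 2-variation is stabilizing.*

*Proof.* Clearly $U\le V$. Suppose that $U_r>2\varepsilon$ for every $r$. Then every cube $A$ is contained in a cube $A'$ with $|\nabla_0H(A')-\nabla_0H(A)|>\varepsilon$. Iterating gives $V=\infty$. ∎

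### 2.1. A maximal inequality

Define $\mathcal M(H):=\sup_{t\ge1}|\bar H(B_t)|/b(|B_t|)$.

**Theorem 2.2.** *Let $H$ have finite 2-variation. For all integers $n\ge1$ and all $u>0$,*
$$\mathbb E\sup_{t\le n}|\bar H(B_t)|\le6\,|B_n|^{1/2}\,\|V\|_2, \tag{2}$$
$$\mathbb P\big(\mathcal M(H)>u\|V\|_2\big)\le C_d\,L(u)^2/u^2 . \tag{3}$$
*In particular, $\|\mathcal M(H)\|_p\le C_{p,d}\|V\|_2$ for $1\le p<2$.*

### 2.2. Results for stabilizing functionals

The next statement is a variant of the theorem of Penrose [17]. It identifies the constant in our results.

**Proposition 2.3.** *Let $H$ be stabilizing. There is $\sigma\ge0$ such that, as $|B|\to\infty$, $\operatorname{Var}H(B)/|B|\to\sigma^2$ and $\bar H(B)/|B|^{1/2}$ converges in distribution to $N(0,\sigma^2)$.*

**Definition 2.3.** A stabilizing functional satisfies the *almost sure invariance principle* (ASIP) if, on an extension of the probability space, there is a standard Brownian motion $W$ such that
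$$\bar H(B_t)=\sigma W(|B_t|)+o\big(b(|B_t|)\big)\quad\text{a.s., as }t\to\infty .$$

**Theorem 2.4.** *A stabilizing functional satisfies the ASIP if and only if*
$$\sup_{t\le n}|\bar H(B_t)|\big/b(|B_n|)\longrightarrow0\quad\text{in probability.} \tag{4}$$

By (2), we obtain the following corollary.

**Corollary 2.5.** *A functional with finite 2-variation satisfies the ASIP. In particular $\bar H(B_t)$, indexed by $v=|B_t|$, satisfies the LIL with constant $\sigma$, as well as Strassen's functional form of it.*

**Remark.** Theorem 2.4 reduces an almost sure statement to one in probability, as Ledoux and Talagrand [14] did for sums in Banach spaces. Condition (4) cannot be omitted, see Section 3.4. For $H(B)=\sum_{x\in B\cap\mathbb Z^d}\omega_x$ we have $V=|\omega_0-\omega_0'|$, so the second moment in Corollary 2.5 cannot be weakened.

### 2.3. Results for samples

**Theorem 2.6.** *Let $d\ge2$ and $\alpha>0$, and let $\tau$ be as in Theorem 1.1. Almost surely,*
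$$\limsup_n\frac{n^{\alpha/d}(\ell_n-\mathbb E\ell_n)}{\sqrt{2n\log\log n}}=\tau,\qquad\liminf_n\frac{n^{\alpha/d}(\ell_n-\mathbb E\ell_n)}{\sqrt{2n\log\log n}}=-\tau .$$

**Remark.** This is not a rescaled form of Corollary 2.5. New points now fall among the old ones rather than around them, so the joint law of the sequence is different.

## 3. Applications, examples

In the first three examples we bound the total variation of $\nabla_0H$ along chains, which dominates $V$. In these examples the restriction to rational $t$ is immaterial. Indeed, every real $t$ is a limit of rationals for which $B_t$ contains the same points, and along which the means converge.

### 3.1. The Poisson minimal spanning tree

Let $\omega_x$ be a unit Poisson process on $[0,1)^d\times[0,1]$. Translating $\omega_x$ by $x$ gives a Poisson process on $\mathbb R^d\times[0,1]$. Let $\eta_\lambda\subset\mathbb R^d$ be the set of its points with mark at most $\lambda$.

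Write $c(z,\xi):=\ell(\xi\cup\{z\})-\ell(\xi)$. For $\zeta\subset\mathbb R^d$, let $R(\zeta)$ be the supremum of those $\rho>0$ for which the ball of radius $2\rho+\sqrt d$ about the origin contains a cube of side $\rho/(4\sqrt d)$ disjoint from $\zeta$. In this definition and in the next lemma, cubes need not be rational.

**Lemma 3.1.** *Let $z\in I_0$ and let $A_1\subset\dots\subset A_l$ be cubes containing $z$. Let $\xi_1\subset\dots\subset\xi_l$ be finite sets with $z\notin\xi_l$ and $\zeta\cap A_i\subset\xi_i\subset A_i$. Then*
$$|c(z,\xi_1)|+\sum_{i=2}^l|c(z,\xi_i)-c(z,\xi_{i-1})|\le C_d\,R(\zeta)^\alpha .$$

The proof is in the Appendix. We apply the lemma with $\zeta=\eta_{1/2}\setminus I_0$, which is not affected by resampling $\omega_0$.

Suppose that an empty cube as above exists for some $\rho\in[2^j,2^{j+1})$, $j\ge0$. Then one of at most $C_d$ cubes of a grid of mesh $2^j/(8\sqrt d)$ is empty. This has probability at most $C_d\exp(-2^{jd}/C_d)$. Hence $R(\zeta)\le R$ for a random variable $R$ with moments of all orders.

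Let $z_1,\dots,z_\nu$ be the points of $\eta_1\cap I_0$, and let $\nu'$ be their number after resampling. We have
$$\ell(\eta_\lambda\cap B)-\ell((\eta_\lambda\cap B)\setminus I_0)=\sum_{j=1}^\nu\mathbf 1_{\{z_j\in\eta_\lambda\cap B\}}\,c\big(z_j,(\eta_\lambda\cap B)\setminus\{z_j,\dots,z_\nu\}\big).$$
When $B$ and $\lambda\in[1/2,1]$ increase, each indicator switches on at most once, and from then on Lemma 3.1 applies. The same holds after resampling. So, for every chain $\emptyset=A_0\subset\dots\subset A_l$ and all $1/2\le\lambda_0\le\dots\le\lambda_l\le1$,
$$\sum_{i=1}^l\big|\nabla_0\ell(\eta_{\lambda_i}\cap A_i)-\nabla_0\ell(\eta_{\lambda_{i-1}}\cap A_{i-1})\big|\le C_d(\nu+\nu')R^\alpha . \tag{5}$$

**Corollary 3.2.** *For $d\ge2$ and $\alpha>0$, the functional $H(B)=\ell(\eta_1\cap B)$ satisfies (3), the ASIP and the LIL.*

Here $\sigma>0$, by [11].

### 3.2. Persistent Betti numbers

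Let $\mathcal K_r(\xi)$ be the Čech or the Vietoris–Rips complex of $\xi$ at radius $r$, so that its simplices have diameter at most $2r$. Fix a field of coefficients, $q\ge0$ and $0<r\le s$. The persistent Betti number $\beta_q^{r,s}(\xi)$ is the rank of the map induced in homology of degree $q$ by $\mathcal K_r(\xi)\subset\mathcal K_s(\xi)$. For $r=s$ it is the usual Betti number.

**Corollary 3.3.** *For all $d$, $q$ and $r\le s$, the functional $H(B)=\beta_q^{r,s}(\eta_1\cap B)$ satisfies (3), the ASIP and the LIL.*

*Proof.* Let $\mathsf C_q$ denote the space of $q$-chains. Since boundaries are cycles, the dimension formula for a sum of subspaces gives
$$\beta_q^{r,s}=\dim\big(\mathsf C_q(\mathcal K_r)+\partial\mathsf C_{q+1}(\mathcal K_s)\big)-\dim\partial\mathsf C_q(\mathcal K_r)-\dim\partial\mathsf C_{q+1}(\mathcal K_s).$$
Each of the three terms is the rank of a family of vectors indexed by simplices. Split this family into $\mathcal A(B)$, coming from simplices with no vertex in $I_0$, and the rest $\mathcal A'(B)$. Both families increase with $B$, and $\mathcal A(B)$ does not depend on $\omega_0$. Put
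$$J(B):=\operatorname{rank}(\mathcal A(B)\cup\mathcal A'(B))-\operatorname{rank}\mathcal A(B).$$

The number $\#\mathcal A'(B)-J(B)$ is the dimension of the space of linear relations among the vectors of $\mathcal A'(B)$ modulo the span of $\mathcal A(B)$. It is therefore non-decreasing in $B$. Moreover $\#\mathcal A'(B)\le2\nu_s^{q+2}$, where $\nu_s$ counts the points within distance $2s$ of $I_0$. So $J$ has variation at most $4\nu_s^{q+2}$ along any chain.

The same holds after resampling, and $\nabla_0H$ is a signed sum of six such terms. Hence $V\in L^2$. ∎

**Remark.** The central limit theorem is due to Yogeshwaran, Subag and Adler [20] and to Hiraoka, Shirai and Trinh [8]. Corollary 3.3 extends the LIL of [12] for Poisson input beyond the subcritical regime.

### 3.3. The random field Ising model

Let $\omega_x$ be real and square integrable. For $\Lambda=B\cap\mathbb Z^d$, consider spins $s_x=\pm1$, equal to $+1$ outside $\Lambda$, with energy
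$$\mathcal H_\Lambda(s)=-\sum_{\{x,y\}\cap\Lambda\ne\emptyset,\ |x-y|=1}s_xs_y-\sum_{x\in\Lambda}\omega_xs_x .$$
Let $H(B)=-\beta^{-1}\log\sum_se^{-\beta\mathcal H_\Lambda(s)}$ if $0<\beta<\infty$, and $H(B)=\min_s\mathcal H_\Lambda(s)$ if $\beta=\infty$.

**Corollary 3.4.** *For every $d\ge1$ and $\beta\in(0,\infty]$, $H$ satisfies (3), the ASIP and the LIL.*

*Proof.* Let $\beta<\infty$, and let $\langle s_0\rangle_{\Lambda,u}$ be the Gibbs mean of $s_0$ when the field at the origin is $u$. Then
$$\nabla_0H(B)=-\mathbf 1_{\{0\in B\}}\int_{\omega_0'}^{\omega_0}\langle s_0\rangle_{\Lambda,u}\,du .$$
By the FKG inequality, $\langle s_0\rangle_{\Lambda,u}\in[-1,1]$ is non-increasing in $\Lambda$. Hence $V\le3|\omega_0-\omega_0'|$. This bound passes to the limit $\beta\to\infty$. ∎

For the central limit theorem in this model, see Chatterjee [3] and the references there.

### 3.4. Stabilization is not enough

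Let the $\omega_x$ be standard Gaussian. We construct pairwise orthogonal functions $f_n:\mathbb Z^d\to[-1,1]$, supported by $B_n$, with $\sum_xf_n(x)^2\ge|B_n|/2$. Take for $f_n$ an extreme point of the set of such functions orthogonal to $f_1,\dots,f_{n-1}$, with no constraint on the norm. At most $n-1$ of its coordinates in $B_n$ differ from $\pm1$, which gives the bound on the norm.

Put $H(B_n+y)=L(n)^{-1/4}\sum_xf_n(x)\omega_{x+y}$ for $y\in\mathbb Z^d$, and $H=0$ on all other cubes. Then $U\le|\omega_0-\omega_0'|$ and $U_r\le2L(r)^{-1/4}|\omega_0-\omega'_0|$, so $H$ is stabilizing. But the $H(B_n)$ are independent Gaussian variables with variance at least $L(n)^{-1/2}|B_n|/2$. Hence $\limsup_nH(B_n)/(|B_n|^{1/2}L(n)^{1/4})\ge1$ a.s., and $\mathcal M(H)=\infty$ a.s.

## 4. Proof of the maximal inequalities

For $k\ge0$ put
$$\Lambda_k:=\Lambda(B_{2^k}),\qquad N_k:=\#\Lambda_k=2^{(k+1)d},\qquad b_k:=\sqrt{N_kL(k)} .$$
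Then $b_k\sim b(N_k)$. For $Z'\ge0$ in $L^2$ and $\kappa\ge0$, define
$$\varphi(Z',\kappa):=\inf_{K>0}\big(\|Z'\mathbf 1_{\{Z'>K\}}\|_2+K\sqrt\kappa\big).$$
Note that $\varphi(Z',\kappa)\to\varphi(Z',0)=0$ as $\kappa\to0$.

### 4.1. Dominated arrays

The following proposition adapts the proof of Theorem 2.3 of [5].

**Proposition 4.1.** *Let $F_k\in L^2$ be a function of $(\omega_x)_{x\in\Lambda_k}$. Let $Z,Z'\ge0$ be in $L^2$, and let $E_k\subset\Lambda_k$ be deterministic sets with $\limsup_k\#E_k/N_k\le\kappa$. Assume that, for all $k$ and $x$,*
$$|\nabla_xF_k|\le Z\circ\theta_x+\mathbf 1_{E_k}(x)\,Z'\circ\theta_x . \tag{6}$$

*(a) Almost surely, $\limsup_k|\bar F_k|/b_k\le33\big(\|Z\|_2+\varphi(Z',\kappa)\big)$.*

*(b) If $Z'=0$, then $\mathbb P(\sup_k|\bar F_k|/b_k>u\|Z\|_2)\le C_dL(u)^2/u^2$ for all $u>0$.*

*Proof.* Fix $K\ge0$ and put $Z'':=Z+Z'\mathbf 1_{\{Z'>K\}}$. Order $\mathbb Z^d$ lexicographically, and let $\mathcal F_x:=\sigma(\omega_y:y\preceq x)$ and $\mathcal F_{x-}:=\sigma(\omega_y:y\prec x)$. The fields
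$$Y_x:=\mathbb E(Z''\circ\theta_x\mid\mathcal F_x),\qquad Y'_x:=\mathbb E(Y_x^2\mid\mathcal F_{x-})$$
are stationary and ergodic, and $\mathbb EY_0'=\mathbb EY_0^2\le\|Z''\|_2^2$. For each $k$ we have $\bar F_k=\sum_{x\in\Lambda_k}d_x$, where
$$d_x:=\mathbb E(F_k\mid\mathcal F_x)-\mathbb E(F_k\mid\mathcal F_{x-})=\mathbb E(\nabla_xF_k\mid\mathcal F_x),\qquad|d_x|\le Y_x+K\mathbf 1_{E_k}(x).$$

Let $a>0$ and $c_k:=a\sqrt{N_k/L(k)}$. Call $k$ *admissible* if $K\le c_k$ and $K^2\#E_k\le a^2N_k$. For admissible $k$, set
$$e_x:=d_x\mathbf 1_{\{Y_x\le c_k\}}-\mathbb E\big(d_x\mathbf 1_{\{Y_x\le c_k\}}\mid\mathcal F_{x-}\big).$$

We have $\mathbb E|d_x-e_x|\le4\,\mathbb E(Y_0\mathbf 1_{\{Y_0>c_k\}})$. Moreover $N_k/b_k=c_k/a$ and $c_{k+1}\ge\frac54c_k$. Summing over admissible $k$, we get
$$\sum_k\mathbb P\Big(\sum_{x\in\Lambda_k}|d_x-e_x|>ab_k\Big)\le\frac4{a^2}\,\mathbb E\Big(Y_0\sum_kc_k\mathbf 1_{\{c_k<Y_0\}}\Big)\le\frac{20\|Z''\|_2^2}{a^2}. \tag{7}$$

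The $e_x$ are martingale differences bounded by $4c_k$. On the event $\Omega_k:=\{\sum_{x\in\Lambda_k}Y'_x\le a^2N_k\}$, their conditional variances add up to at most $4a^2N_k$. Freedman's inequality [7, Theorem 1.6] states that, for differences bounded by $c$, the probability that their sum exceeds $y$ while the sum of their conditional variances is at most $v$ is at most $\exp(-y^2/(2cy+2v))$. Hence, for $A\ge1$,
$$\mathbb P\Big(\Big|\sum_{x\in\Lambda_k}e_x\Big|>Aab_k,\ \Omega_k\Big)\le2\exp\Big(-\frac{A^2L(k)}{8(A+1)}\Big)\le2e^{-AL(k)/16}. \tag{8}$$

To prove (a), let $a>\|Z\|_2+\varphi(Z',\kappa)$. Choose $K$ such that $\|Z''\|_2<a$ and $K\sqrt\kappa<a$. All large $k$ are admissible. By Wiener's ergodic theorem [13, Chapter 6], $\Omega_k$ holds eventually a.s. We conclude by (7), by (8) with $A=32$, and by the Borel–Cantelli lemma.

To prove (b), we may assume $\|Z\|_2=1$. Take $K=0$, so that every $k$ is admissible. Wiener's maximal inequality gives $\mathbb P(\bigcup_k\Omega_k^c)\le C_d/a^2$. Take $A=64L(u)$ and $a=u/(A+1)$. Then
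$$\mathbb P\Big(\sup_k|\bar F_k|/b_k>u\Big)\le\frac{C_d}{a^2}+2\sum_{k\ge0}e^{-2L(u)-2L(k)}\le\frac{C_dL(u)^2}{u^2}.\qquad∎$$

Call a sequence of positive integers $(n_j)$ *sparse* if $\#\{j:2^k\le n_j<2^{k+1}\}$ is bounded in $k$. By independence, part (a) implies the convergence of a series.

**Corollary 4.2.** *Let $(n_j)$ be sparse, and let $F_j\in L^2$ be a function of $(\omega_x)_{x\in D_{n_j}}$. Assume (6), with sets $E_j\subset D_{n_j}$ such that $\limsup_j\#E_j/n_j^d\le\kappa$. Then, for every $a>\|Z\|_2+\varphi(Z',\kappa)$,*
$$\sum_j\mathbb P\big(|\bar F_j|>C_d\,a\,b(n_j^d)\big)<\infty .$$

*Proof.* Splitting the sequence, we may assume that each interval $[2^{k-2},2^{k-1})$, $k\geq 2$, contains at most one $n_j$. Translate the corresponding $F_j$ by $(2^{k-1},0,\dots,0)$. It then depends only on the sites of $\Lambda_k\setminus\Lambda_{k-1}$, so the translated variables are independent. Proposition 4.1(a) applies to them, with $0$ at the unused scales, and $b_k\le C_d\,b(n_j^d)$. The second Borel–Cantelli lemma concludes. ∎

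### 4.2. The mean of the maximum

Let $f_0,\dots,f_n\in L^2$ be centered functions of finitely many $\omega_x$. For $i\le j$ define
$$\mu(i,j):=\sum_x\mathbb E\max_{i\le i_0<\dots<i_l\le j}\ \sum_{m=1}^l|\nabla_xf_{i_m}-\nabla_xf_{i_{m-1}}|^2 .$$
Then $\mu(i,h)+\mu(h,j)\le\mu(i,j)$ for $i\le h\le j$.

**Lemma 4.3.** *We have $\mathbb E\max_{l\le n}|f_l-f_0|\le6\sqrt{\mu(0,n)}$.*

*Proof.* Let $M(i,j):=\max_{i\le l\le j}(f_l-f_i)\ge0$. It suffices to show that $\mathbb EM(i,j)\le3\sqrt{\mu(i,j)}$, and to apply this to $f$ and to $-f$. We use induction on $j-i$. Write $\mu=\mu(i,j)$.

For a non-empty set $S\subset\{i,\dots,j\}$, we have $|\nabla_x\max_{l\in S}(f_l-f_i)|\le\max_{l\in S}|\nabla_xf_l-\nabla_xf_i|$. Hence, by (1),
$$\operatorname{Var}\max_{l\in S}(f_l-f_i)\le\mu/2. \tag{9}$$
If $\mu=0$, this shows that $f_l=f_i$ a.s. for all $l$, and we are done.

Otherwise, let $h\in(i,j]$ be the first index with $\mu(i,h)>\mu/2$. Both $\mu(i,h-1)$ and $\mu(h,j)$ are then at most $\mu/2$. We have $M(i,j)=\max(P,P')$, where
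$$P:=M(i,h-1),\qquad P':=f_h-f_i+M(h,j).$$
Since $f_h-f_i$ is centered, the induction hypothesis bounds both $\mathbb EP$ and $\mathbb EP'$ by $3\sqrt{\mu/2}$. By (9),
$$\mathbb E\max(\bar P,\bar P')=\tfrac12\mathbb E|\bar P-\bar P'|\le\sqrt{\mu/2}.$$
Therefore $\mathbb EM(i,j)\le4\sqrt{\mu/2}\le3\sqrt\mu$. ∎

**Remark.** Bisection with a superadditive control is classical, see Móricz [16]. With second moments only, it normally loses a logarithm. We avoid this loss by using the variance of the maximum rather than its second moment. The lemma is in the spirit of the Enflo type inequalities of Ivanisvili, van Handel and Volberg [10].

### 4.3. Proof of Theorem 2.2

Apply Lemma 4.3 to $f_i=\bar H(B_{t_i})$, where $0=t_0<t_1<\dots<t_l\le n$. Since $\nabla_xH(B)=(\nabla_0H(B-x))\circ\theta_x$, we have $\mu(0,l)\le|B_n|\,\|V\|_2^2$. Monotone convergence gives (2).

Now let $F_k:=\sup_{t\le2^k}|\bar H(B_t)|$. Expanding each $\bar H(B_t)$ in martingale differences gives $F_k\le\sum_{x\in\Lambda_k}\mathbb E(U\circ\theta_x\mid\mathcal F_x)$. So $F_k\in L^2$ as soon as $U\in L^2$. Moreover $|\nabla_xF_k|\le U\circ\theta_x\le V\circ\theta_x$. By (2),
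$$\mathcal M(H)\le C_d\sup_kF_k/b_k\le C_d\Big(\sup_k|\bar F_k|/b_k+6\|V\|_2\Big),$$
and (3) follows from Proposition 4.1(b). ∎

## 5. Proof of the results for stabilizing functionals

In this section $H$ is stabilizing and $r\ge1$ is an integer. Let $\mathcal Q_m$ be the partition of $\mathbb R^d$ into the cubes $2^mI_y$, $y\in\mathbb Z^d$.

Let $\mathcal Q$ be any partition of $\mathbb R^d$ into cubes taken from $\bigcup_{m\ge0}\mathcal Q_m$, and let $Q(x)$ be the one containing $I_x$. The variables $H(Q)$, $Q\in\mathcal Q$, are independent. Put $H_{\mathcal Q}(B):=\sum_{Q\in\mathcal Q,\,Q\subset B}H(Q)$. Then
$$|\nabla_x(H(B)-H_{\mathcal Q}(B))|\le\begin{cases}0&\text{if }x\notin\Lambda(B),\\ U_r\circ\theta_x&\text{if }x+B_r\subset Q(x)\subset B,\\ 2U\circ\theta_x&\text{otherwise.}\end{cases} \tag{10}$$
In a cube $Q\in\mathcal Q_m$, the proportion of sites with $x+B_r\not\subset Q$ is at most $2dr2^{-m}$. We write $H_m$ for $H_{\mathcal Q_m}$.

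### 5.1. Proof of Proposition 2.3

By (1) and (10),
$$\limsup_{|B|\to\infty}\frac{\operatorname{Var}(H(B)-H_m(B))}{|B|}\le\varepsilon_m^2:=\inf_r\big(\|U_r\|_2^2+8dr2^{-m}\|U\|_2^2\big),$$
and $\varepsilon_m\to0$. Put $\sigma_m^2:=2^{-md}\operatorname{Var}H(D_{2^m})$. The variable $H_m(B)$ is a sum of $(1+o(1))2^{-md}|B|$ i.i.d. terms.

Hence, for every $m$, all limit points of $(\operatorname{Var}H(B)/|B|)^{1/2}$ lie within $\varepsilon_m$ of $\sigma_m$. So this quantity has a limit $\sigma$, and $\sigma_m\to\sigma$. The central limit theorem for $H_m(B)$ passes to $H(B)$ as $m\to\infty$. ∎

Convergence in distribution together with convergence of the variances implies convergence in the quadratic Wasserstein distance. So, using an independent uniform variable for each cube, we can attach to every $Q\in\mathcal Q_m$ a variable $G(Q)\sim N(0,\sigma^2|Q|)$ such that
$$e_Q:=\bar H(Q)-G(Q)\quad\text{satisfies}\quad\mathbb Ee_Q^2=w_m^2|Q|,\qquad w_m\to0. \tag{11}$$
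The pairs $(H(Q),G(Q))$ attached to disjoint cubes are independent, and their law depends only on $m$.

### 5.2. Proof of Theorem 2.4

The ASIP implies (4), by Brownian scaling. Conversely, assume (4). By (1), the variance of $\sup_{t\le2^k}|\bar H(B_t)|$ is at most $N_k\|U\|_2^2=o(b_k^2)$. Hence
$$\mathbb E\sup_{t\le2^k}|\bar H(B_t)|=o(b_k). \tag{12}$$

*Step 1: choice of a partition.* We let the blocks grow slowly, as in Major [15]. Put $S_k:=B_{2^k}\setminus B_{2^{k-1}}$ and, for $k>m\ge1$,
$$T_{k,m}:=\sup_t\Big|\sum_{Q\in\mathcal Q_m,\ Q\subset S_k\cap B_t}e_Q\Big| .$$
List the cubes of $\mathcal Q_m$ in the order in which they enter $B_t$. Each sum above is then a difference of two partial sums of an i.i.d. sequence. By the Hartman–Wintner theorem, $\limsup_kT_{k,m}/b_k\le2\sqrt2\,w_m$ a.s.

For fixed $m$, the $T_{k,m}$ are independent. So, with $\delta_m:=3w_m+1/m$, the series $\sum_k\mathbb P(T_{k,m}>\delta_mb_k)$ converges. Choose $k_1<k_2<\cdots$ such that $k_m\ge2m$ and
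$$\sum_{k\ge k_m}\mathbb P(T_{k,m}>\delta_mb_k)\le2^{-m}.$$
Put $m_k=m$ for $k_m\le k<k_{m+1}$, and $m_k=0$ for $k<k_1$. Then $m_k\to\infty$ and $m_k\le k/2$. Let $\mathcal Q$ be obtained by tiling $B_1$ with unit cubes, and each $S_k$, $k\ge1$, with cubes of $\mathcal Q_{m_k}$.

By the Borel–Cantelli lemma, $T_{k,m_k}=o(b_k)$ a.s. Since $b_k$ grows geometrically,
$$\bar H_{\mathcal Q}(B_t)=\sum_{Q\in\mathcal Q,\ Q\subset B_t}G(Q)+o(b(|B_t|))\quad\text{a.s.}$$
Inserting independent Brownian bridges, we can write the last sum as $\sigma W(v(t))$, where $v(t)$ is the total volume of the cubes involved. We have $v(t)/|B_t|\to1$. By Strassen's functional LIL, $W(v(t))-W(|B_t|)=o(b(|B_t|))$ a.s.

*Step 2: the remainder.* It remains to show that $\bar H(B_t)-\bar H_{\mathcal Q}(B_t)=o(b(|B_t|))$ a.s. Fix integers $r$ and $1\le j\le J$. Put $t_k^-=2^{k-1}(1+\frac{j-1}J)$ and $t_k^+=2^{k-1}(1+\frac jJ)$, and let
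$$F_k:=\sup_{t_k^-\le t\le t_k^+}|\bar H(B_t)-\bar H_{\mathcal Q}(B_t)| .$$
By Doob's inequality and (1), $\mathbb E\sup_{t\le2^k}|\bar H_{\mathcal Q}(B_t)|\le2N_k^{1/2}\|U\|_2$. Together with (12), this gives $\mathbb EF_k=o(b_k)$.

Let $E_k$ be the set of $x\in\Lambda(B_{t_k^+})$ for which the condition $x+B_r\subset Q(x)\subset B_{t_k^-}$ fails. By (10), inequality (6) holds with $Z=U_r$ and $Z'=2U$.

Since $m_k\to\infty$, only $o(N_k)$ sites of $\Lambda_k$ satisfy $x+B_r\not\subset Q(x)$. Since $m_k\le k/2$, the other sites of $E_k$ number at most $|B_{t_k^+}|-|B_{t_k^-}|+o(N_k)$. So we may take $\kappa=d/J$, and Proposition 4.1(a) gives
$$\limsup_kF_k/b_k\le33\big(\|U_r\|_2+\varphi(2U,d/J)\big)\quad\text{a.s.}$$
This holds for each $j\le J$, and the $J$ intervals cover $[2^{k-1},2^k]$. We conclude by letting $r$ and $J$ tend to infinity. ∎

### 5.3. A series test

The next lemma will be used for Theorem 2.6.

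**Lemma 5.1.** *Let $H$ be stabilizing, let $\rho>1$ and $n_j=\lceil\rho^j\rceil$. The series*
$$\sum_j\mathbb P\big(\bar H(D_{n_j})>c\sqrt2\,b(n_j^d)\big)$$
*converges if $c>\sigma$ and diverges if $0<c<\sigma$.*

*Proof.* Fix $\varepsilon>0$. Apply Corollary 4.2 to $H(D_{n_j})-H_m(D_{n_j})$. By (10) we may take $Z=U_r$, $Z'=2U$ and $\kappa=2dr2^{-m}$.

Apply it also to $\sum_{Q\in\mathcal Q_m,\,Q\subset D_{n_j}}e_Q$. Here the i.i.d. field is $(e_Q)_{Q\in\mathcal Q_m}$ and the sparse sequence is $\lfloor n_j2^{-m}\rfloor$ (for $j$ large). By (11), we may take $Z'=0$ and $\|Z\|_2=\sqrt2\,w_m2^{md/2}$.

Choosing first $r$ and then $m$ large, we obtain
$$\sum_j\mathbb P\big(|\bar H(D_{n_j})-G_j|>\varepsilon b(n_j^d)\big)<\infty,\qquad G_j:=\sum_{Q\in\mathcal Q_m,\,Q\subset D_{n_j}}G(Q).$$
If $\sigma=0$, then $G_j=0$ and we are done. Otherwise, $G_j$ is Gaussian with variance $(1+o(1))\sigma^2n_j^d$. So $\mathbb P(G_j>c'\sqrt2\,b(n_j^d))=j^{-c'^2/\sigma^2+o(1)}$ for every $c'>0$. The lemma follows, since $\varepsilon$ is arbitrary. ∎

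## 6. Proof of Theorem 2.6

### 6.1. Poissonization

Let $T_1<T_2<\cdots$ be the jump times of a unit Poisson process $N(t)$ independent of $(X_n)$. In this section $t$ is real. Put $\ell_0=0$ and $g(t):=\mathbb E\ell_{N(t)}$. Differentiating the Poisson series gives $g'(t)=\mathbb E(\ell_{N(t)+1}-\ell_{N(t)})$. With the notation of Section 3.1, scaling yields
$$t^{\alpha/d}g'(t)=\int_{[0,1)^d}\mathbb E\,c\big(0,\eta_1\cap t^{1/d}([0,1)^d-z)\big)\,dz .$$
By Lemma 3.1, $c(0,\eta_1\cap B)$ is dominated by $C_dR^\alpha$ and has bounded variation along chains of cubes containing $0$. As in Lemma 2.1, it converges when $B$ increases to $\mathbb R^d$. Therefore, for some constant $\gamma$,
$$t^{\alpha/d}g'(t)\to\gamma. \tag{13}$$

Define
$$\Phi(t):=t^{\alpha/d}\big(\ell_{N(t)}-g(t)\big)-\gamma\,(N(t)-t),$$
$$H^\lambda(B):=\lambda^{\alpha/d}\,\ell(\eta_\lambda\cap B)-\gamma\,\#(\eta_\lambda\cap B).$$
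Dilating space by $n$ and dividing time by $n^d$, we see that, for every integer $n$,
$$(\Phi(\lambda n^d))_{0\le\lambda\le1}\ \text{ has the law of }\ (\bar H^\lambda(D_n))_{0\le\lambda\le1}. \tag{14}$$
By (5), there is $V_1\in L^2$ that bounds the total variation of $\nabla_0H^\lambda(B)$ along every chain, started at $B=\emptyset$, in which $B$ and $\lambda\in[1/2,1]$ both increase. In particular $H^1$ has finite 2-variation. Let $\sigma$ be its constant.

**Lemma 6.1.** *Let $O_{n,\delta}:=\sup_{1-\delta\le\lambda\le1}|\Phi(\lambda n^d)-\Phi(n^d)|$. For every $\varepsilon>0$ there is $0<\delta\le\min(\varepsilon,1/2)$ such that*
$$\limsup_nn^{-d/2}\,\mathbb EO_{n,\delta}\le\varepsilon\qquad\text{and}\qquad\sum_j\mathbb P\big(O_{n_j,\delta}>\varepsilon b(n_j^d)\big)<\infty$$
*for every sparse sequence $(n_j)$.*

*Proof.* By (14), we may work with $\bar H^\lambda(D_n)$. By right continuity, rational $\lambda$ suffice. Let $Z_{r,\delta}\le2V_1$ be the oscillation of $\nabla_0H^\lambda(B)$ over $B\supset B_r$ and $\lambda\in[1-\delta,1]$.

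For fixed $B$, we have $\nabla_0H^\lambda(B)\to\nabla_0H^1(B)$ a.s. as $\lambda\uparrow1$. So the oscillation may be computed over $\lambda<1$. The argument of Lemma 2.1, applied to pairs $(B,\lambda)$ with $\lambda<1$, then shows that $Z_{r,\delta}\to0$ a.s. as $r\to\infty$ and $\delta\to0$. The convergence also holds in $L^2$.

Suppose that $x+B_r\subset D_n$. On $[1-\delta,1]$, the function $\lambda\mapsto\nabla_xH^\lambda(D_n)$ has oscillation at most $Z_{r,\delta}\circ\theta_x$, and squared 2-variation at most $(Z_{r,\delta}V_1)\circ\theta_x$. For the remaining $O(n^{d-1})$ sites, the bounds $V_1\circ\theta_x$ and $V_1^2\circ\theta_x$ hold.

Lemma 4.3, with $\lambda$ decreasing from $1$, gives
$$\limsup_nn^{-d/2}\,\mathbb EO_{n,\delta}\le6\big(\|Z_{r,\delta}\|_2\|V_1\|_2\big)^{1/2}.$$
This proves the first claim and shows that $\mathbb EO_{n,\delta}=o(b(n^d))$. The second claim then follows from Corollary 4.2, with $Z=Z_{r,\delta}$, $Z'=V_1$ and $\kappa=0$. ∎

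### 6.2. The LIL for $\Phi(T_n)$

Fix $\varepsilon>0$, and take $\delta$ from Lemma 6.1.

*Upper bound.* Choose $\rho>1$ with $\rho^{-d}>1-\delta$, and put $t_j=\lceil\rho^j\rceil^d$. For large $j$ we have $t_{j-1}\ge(1-\delta)t_j$. By (14), Lemma 5.1 applied to $H^1$, and Lemma 6.1, almost surely for large $j$,
$$\sup_{t_{j-1}\le t\le t_j}\Phi(t)\le(\sigma+2\varepsilon)\sqrt2\,b(t_j).$$
Since $\delta\le\varepsilon$ and $\varepsilon$ is arbitrary, $\limsup_t\Phi(t)/(\sqrt2\,b(t))\le\sigma$ a.s.

*Lower bound.* We will see below that $\sigma>0$, so let $\varepsilon<\sigma/4$. Choose an integer $A\geq2$ with $A^{-d}\le\delta$, and put $t_j=A^{jd}$.

Reflect the arrival times in $[0,t_j]$ by $T\mapsto t_j-T$, keeping the positions of the points. Let $\Phi_j$ be defined like $\Phi$ from the reflected process. Then $\Phi_j$ has the law of $\Phi$ on $[0,t_j]$, and $\Phi_j(t_j)=\Phi(t_j)$.

The variable $\Psi_j:=\Phi_j(t_j-t_{j-1})$ depends only on the points arriving in $[t_{j-1},t_j]$. So the $\Psi_j$ are independent. By Lemma 6.1,
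$$\sum_j\mathbb P\big(|\Psi_j-\Phi(t_j)|>\varepsilon b(t_j)\big)<\infty. \tag{15}$$
By Lemma 5.1 and (15), $\sum_j\mathbb P(\Psi_j>(\sigma-2\varepsilon)\sqrt2\,b(t_j))=\infty$. The second Borel–Cantelli lemma and (15) show that, a.s., $\Phi(t_j)>(\sigma-3\varepsilon)\sqrt2\,b(t_j)$ for infinitely many $j$.

Now $T_{N(t_j)}\in[(1-\delta)t_j,t_j]$ for large $j$. By Lemma 6.1 again, $\Phi(T_{N(t_j)})>(\sigma-4\varepsilon)\sqrt2\,b(t_j)$ infinitely often.

Both bounds also apply to $-\Phi$. Since $T_n/n\to1$, the sequence $\Phi(T_n)$ satisfies the LIL with constant $\sigma$.

### 6.3. Identification of the constant and conclusion

Since $N(T_n)=n$ and $T_n/n\to1$, (13) gives, almost surely,
$$T_n^{\alpha/d}(\ell_n-g(n))=\Phi(T_n)+\gamma(n-T_n)+T_n^{\alpha/d}\big(g(T_n)-g(n)\big)=\Phi(T_n)+o(|T_n-n|). \tag{16}$$

Let $s_n$ be the least integer with $s_n^d\ge n+n^{2/3}$. Then $s_n^d/n\to1$, and $\mathbb P((1-\delta)s_n^d\le T_n\le s_n^d)\to1$ for every $\delta>0$. By the first claim of Lemma 6.1, $(\Phi(T_n)-\Phi(s_n^d))/\sqrt n\to0$ in probability.

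By (14), Proposition 2.3 and (16), the variable $n^{\alpha/d-1/2}(\ell_n-g(n))$ converges in distribution to $N(0,\sigma^2)$. It differs from the variable of Theorem 1.1 by a deterministic quantity. Therefore
$$\sigma=\tau>0\qquad\text{and}\qquad n^{\alpha/d-1/2}\big(\mathbb E\ell_n-g(n)\big)\to0 .$$
This argument does not use Section 6.2.

Finally, $T_n-n=O(b(n))$ a.s., by the Hartman–Wintner theorem. So (16) yields
$$n^{\alpha/d}(\ell_n-\mathbb E\ell_n)=(1+o(1))\,\Phi(T_n)+o(b(n))\quad\text{a.s.},$$
and the theorem follows from Section 6.2. ∎

## Appendix: Proof of Lemma 3.1

Since $c(z,\emptyset)=0$, we may discard the empty sets and assume that $\xi_1\neq\emptyset$. For $\rho>0$, join two points when their distance is at most $\rho$. By Kruskal's algorithm, the number of edges of a minimal spanning tree that are longer than $\rho$ equals the number of components of this graph minus one.

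Let $K_i(\rho)$ be the number of components of $\xi_i$ that meet the closed ball of radius $\rho$ about $z$. Adding $z$ changes the number of components by $1-K_i(\rho)$. Hence
$$c(z,\xi_i)=\int_0^\infty(1-K_i(\rho))\,\alpha\rho^{\alpha-1}\,d\rho. \tag{17}$$

We first bound the variation of $K_i(\rho)$ in $i$. Partition the ball into $q=q(d)$ pieces of diameter at most $\rho$, and let $P_i$ be the number of pieces that meet $\xi_i$. Points in the same piece are joined, so $K_i\le P_i\le q$. When $i$ increases, components only merge, and a new component meeting the ball requires a newly occupied piece. So $P_i$ and $P_i-K_i$ are non-decreasing, with values in $[0,q]$. It follows that
$$|1-K_1(\rho)|+\sum_{i\ge2}|K_i(\rho)-K_{i-1}(\rho)|\le3q. \tag{18}$$

We now show that $K_i(\rho)\ne1$ implies $\rho\le R(\zeta)$. We claim that, in this case, $A_i$ has diameter greater than $\rho$, and that some $w\in A_i$ with $|w-z|\le\rho$ is at distance more than $\rho/4$ from $\xi_i$.

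If $K_i(\rho)=0$, take $w=z$ and recall that $\xi_i\subset A_i$ is not empty. If $K_i(\rho)\ge2$, take points $u,v\in\xi_i$ of the ball that lie in different components. Then $|u-v|>\rho$. If every point of the segment $[u,v]$ were within $\rho/4$ of $\xi_i$, then steps of length at most $\rho/2$ along the segment would produce a path from $u$ to $v$. So some $w\in[u,v]\subset A_i$ has the required property, and the claim is proved.

The side of $A_i$ exceeds $\rho/\sqrt d$. Hence $A_i$ contains a closed cube of side $\rho/(4\sqrt d)$ with a vertex at $w$. This cube misses $\xi_i$, so it misses $\zeta$. It lies within distance $2\rho+\sqrt d$ of the origin. Thus $\rho\le R(\zeta)$.

The integral in (17) may therefore be restricted to $[0,R(\zeta)]$, and (18) gives the lemma with $C_d=3q$. ∎
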